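\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4-1}

\begin{document}

\title{Semi-classical steady states of qubit-cavity arrays: proof and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each cavity of a large driven, dissipative Jaynes-Cummings-Hubbard lattice relaxes to a coherent state at strong hopping. For equal cavity and qubit decay rates $\kappa$, this holds at any coupling and drive if the pump lies less than $\sqrt3\kappa/2$ above the bottom of the polariton band, a threshold that is optimal at strong coupling. For $N$ sites and hopping $J$, the incoherent photon number is of order $1/N+J^{-d/2}$ in $d\le3$ dimensions, with matching upper and lower bounds. Anti-bunching disappears uniformly down to vanishing drive.
\end{abstract}
\maketitle

A single qubit can make a cavity so nonlinear that it admits only one photon at a time \cite{blockade}. In an array of such cavities this photon blockade competes with hopping, which spreads each photon over many qubits. The outcome decides whether the array emits quantum or classical light.

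Nissen \emph{et al.}\ \cite{Nissen} examined this competition in the driven Jaynes-Cummings-Hubbard model (JCHM). They found numerically that a dimer stays blockaded. Using a mean-field decoupling, they predicted that an infinite array becomes coherent at strong hopping and obeys semi-classical equations. Correlations in this and related models have since been treated by tensor networks \cite{Grujic,Mendoza}, expansions in the inverse coordination number \cite{Biondi} and phase-space sampling \cite{Deuar,Ferrier}, and they can overturn mean-field predictions \cite{Mendoza}. Proofs of mean-field behavior exist for open systems with all-to-all coupling \cite{Mori,Carollo,Amini,Guo}. Their errors grow with time, typically as $e^{Ct}/N$, so they do not reach the steady state. To our knowledge the prediction of Ref.~\cite{Nissen} has not been proved on any lattice.

In this paper we derive the coherent state from the full master equation, with errors that are uniform in time and in the size of the array. One spectral sum controls the incoherent photon number from both above and below. It covers the dimer and the infinite array, and it shows that in up to four dimensions coherence is approached more slowly than at infinite coordination number. We also locate the pump frequency at which these conclusions cease to hold.

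Consider $N$ cavities on a graph with coordination number $z$ whose sites are all equivalent by symmetry. In the frame of the pump,
\begin{align}
H=\sum_{ij}h_{ij}a_i^\dagger a_j+\sum_i\big[&\delta_qn_i+g(\sigma_i^\dagger a_i+a_i^\dagger\sigma_i)\nonumber\\
&+f(a_i+a_i^\dagger)\big],
\end{align}
where $\sigma_i$ lowers qubit $i$, $n_i=\sigma_i^\dagger\sigma_i$ and $h=\delta+JL$ with $J\ge0$. The Laplacian has $L_{ii}=1$ and $L_{ij}=-1/z$ for neighbors, with eigenvalues $\epsilon_k\in[0,2]$. Thus $\delta$ and $\delta_q$ are the detunings of the photon band bottom and of the qubits. The state obeys the Lindblad equation with jump operators $\sqrt\kappa\,a_i$ and $\sqrt\gamma\,\sigma_i$, and $g,\kappa,\gamma>0$. We work with states in which the total excitation number has finite moments. The dynamics preserves this property, since the drive is linear and every excitation decays.

A bar denotes the expectation value averaged over sites, which in a symmetric state is the value on each site. We write $\alpha=\bar a$, $\nu=\overline{a^\dagger a}$ and
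\begin{equation}
\nu_{\rm inc}=\nu-|\alpha|^2,\qquad g^{(2)}=\overline{a^{\dagger2}a^2}/\nu^2 .
\end{equation}

The semi-classical model factorizes qubit and photon averages. Its uniform steady states $(a,\sigma,n)=(\phi,s,p)$ are familiar from optical bistability \cite{Lugiato}. With $\tilde\delta=\delta-i\kappa/2$, $\tilde\delta_q=\delta_q-i\gamma/2$ and $m=1-2p$, they satisfy
\begin{gather}
f=-(\tilde\delta-g^2m/\tilde\delta_q)\phi,\qquad s=-gm\phi/\tilde\delta_q,\nonumber\\
m=(1+2g^2|\phi|^2/|\tilde\delta_q|^2)^{-1},\qquad |s|^2=mp.\label{sc}
\end{gather}
By continuity in $|\phi|$, there is a solution for every $f$.\\

We now state the results. Put $\Gamma=(\kappa+\gamma)/2$, $\lambda=(\Gamma^2-\gamma^2/4)^{1/2}$, $\Delta=\delta+\lambda$ and $\Delta_q=\delta_q+\lambda$. Our assumption is
\begin{equation}
\Delta>0,\quad\Delta_q>0,\quad
\theta\equiv\frac{g\Gamma}{\sqrt{\kappa\gamma\Delta\Delta_q}}<1 .\label{cond}
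\end{equation}
It does not involve the drive. For $\kappa=\gamma$ it says that the pump frequency is smaller than the bottom of the lower polariton band plus $\sqrt3\kappa/2$. This includes the case $\delta=\delta_q=g$ of Ref.~\cite{Nissen}, however large $g/\kappa$ is. The small parameter is
\begin{equation}
\eta=\frac1N\sum_k\frac1{(1+J\epsilon_k/g)^2}.\label{eta}
\end{equation}

Fix any $F$ and let $0<f\le F$. Throughout, $c$ and $C$ denote positive constants that depend only on $g,\kappa,\gamma,\delta,\delta_q$ and $F$. They are independent of $N$, $J$, $f$, time and the graph. We shall prove that, from any initial state,
\begin{align}
&\overline{(a-\phi)^\dagger(a-\phi)}+|\bar\sigma-s|^2+|\bar n-p|^2\nonumber\\
&\qquad\le C[1+\nu(0)]e^{-ct}+C\eta ,\label{R1}
\end{align}
and that in every steady state
\begin{gather}
cf^8\eta\le\nu_{\rm inc}\le\overline{(a-\phi)^\dagger(a-\phi)}\le Cf^2\eta,\label{R2}\\
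g^{(2)}\ge1-C\min(\eta/f,\sqrt\eta).\label{R3}
\end{gather}
Since $1-|\phi\rangle\langle\phi|\le(a-\phi)^\dagger(a-\phi)$, the site-averaged steady state of a cavity has fidelity at least $1-Cf^2\eta$ with the coherent state $|\phi\rangle$. Equation (\ref{R1}) also excludes a second, metastable branch.

The uniform mode gives $\eta\ge1/N$. A dimer, or any fixed array, therefore keeps a finite incoherent population at arbitrarily strong hopping. On a periodic hypercubic lattice with equal sides, $\epsilon_k$ is comparable to $k^2$. Comparing the terms $k\ne0$ of (\ref{eta}) with an integral gives, for $J\ge2g$ and up to factors depending on $d$,
\begin{equation}
\eta\asymp\frac1N+
\begin{cases}
(g/J)^{d/2},&d\le3,\\
(g/J)^2\ln(J/g),&d=4,\\
(g/J)^2,&d\ge5.
\end{cases}\label{dim}
\end{equation}
At fixed drive, $\nu_{\rm inc}$ thus vanishes if and only if both $N$ and $J$ diverge, in any order. The decoupling of Ref.~\cite{Nissen} is designed for $z\to\infty$. There $N^{-1}\sum_k(\epsilon_k-1)^2=1/z\to0$ and $\eta\to(1+J/g)^{-2}$. By (\ref{R2}), this $J^{-2}$ law holds on a hypercubic lattice only above four dimensions.\\

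The proof uses a Lyapunov functional of energy-Casimir type \cite{Holm}, built from the energy, the excitation number and the length of the Bloch vector. As in Ref.~\cite{Carollo}, we measure squared deviations of averaged operators from their classical values. Here the average is local, with a kernel chosen so that the kinetic energy of the photons controls the error. The key step is a commutator estimate, in the spirit of modulated-energy methods \cite{Serfaty}.

Take a solution of (\ref{sc}) and set $u_i=a_i-\phi$, $v_i=\sigma_i-s$ and $y_i=n_i-p$. With a dot for the adjoint Lindblad generator,
\begin{align}
\dot u&=-(ih+\kappa/2)u-igv,\nonumber\\
\dot v_i&=-i\tilde\delta_qv_i-igmu_i+2iga_iy_i,\label{eom}\\
\dot y_i&=-\gamma y_i-ig(v_i^\dagger a_i+s^*u_i-{\rm h.c.}).\nonumber
\end{align}
The derivative of a product $OO'$ is $\dot OO'+O\dot O'$ plus
\begin{equation}
\sum_i\big(\kappa[a_i^\dagger,O][O',a_i]+\gamma[\sigma_i^\dagger,O][O',\sigma_i]\big).\label{ito}
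\end{equation}
Among the products differentiated below, this term is nonzero only for $y_i^2$, where it equals $\gamma n_i$.

We need some elementary bounds. In a steady state, the balance of excitations reads $\kappa\nu+\gamma\bar n=-2f\,{\rm Im}\,\alpha\le2f\sqrt\nu$. Hence $\nu,\bar n\le Cf^2$. The same balance for (\ref{sc}) gives $|\phi|^2,p\le Cf^2$, and so $m\ge c$. Stationarity of $\bar a$ and $\bar\sigma$ gives $f=-\tilde\delta\alpha-g\bar\sigma$ and $g\alpha=2g\,\overline{na}-\tilde\delta_q\bar\sigma$. Since $|\bar\sigma|^2\le\bar n$ and $|\overline{na}|^2\le\bar n\nu$, we get $f\le C\sqrt{\bar n}$. Stationarity of $\bar n$ gives $\gamma\bar n\le2g\sqrt{\bar n\nu}$. Thus
\begin{equation}
cf^2\le\bar n,\,\nu\le Cf^2\label{elem}
\end{equation}
in every steady state.

For families of operators indexed by sites, define
\begin{equation}
(X,X')=\frac1N\sum_i\langle X_i^\dagger X'_i\rangle,\qquad\|X\|^2=(X,X).
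\end{equation}
Products of families are taken site by site. For a single operator we write $|O|_\rho^2=\langle O^\dagger O\rangle$. Let
\begin{equation}
M=JL/\Lambda,\qquad K=(1+M)^{-1},\qquad Q=K^2,
\end{equation}
where $\Lambda$ will be a large constant. The matrix $K$ is symmetric with spectrum in $(0,1]$, and $MK=1-K$. Its entries are nonnegative, by expansion in the adjacency matrix, and its rows sum to one. The diagonal entries $Q_{ii}=\eta_\Lambda$ are all equal, and $c\eta\le\eta_\Lambda\le C\eta$ once $\Lambda$ is fixed. Set
\begin{gather}
U=Ku,\quad W=Kv,\quad Y=Ky,\quad r=u-U,\nonumber\\
R^2=(u,(1-K)u),\qquad S=\eta_\Lambda\bar n .
\end{gather}
Then $\|r\|\le R$. The operator norms of $y_i,Y_i$ are at most $1$, and those of $v_i,W_i$ are at most $2$.

With $\beta=\Delta_q/m$, the functional is $V=V_1+V_2+\beta V_3$, where
\begin{align}
V_1&=(u,(h+\lambda)U)=\Delta(u,Ku)+\Lambda R^2,\nonumber\\
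V_2&=2g\,{\rm Re}(v,U),\\
V_3&=\|W\|^2+\|Y\|^2-S.\nonumber
\end{align}
Note that $V_1\ge\Delta\|U\|^2+\Lambda R^2$. Equations (\ref{eom}) give
\begin{align}
\dot V_1={}&-\kappa V_1-2g\,{\rm Im}(v,(h+\lambda)U),\nonumber\\
\dot V_2={}&-\Gamma V_2-2g\,{\rm Im}(v,(\delta_q-h)U)\nonumber\\
&+4g^2\,{\rm Im}[\phi^*(Y,u)+(yr,U)],\\
\dot V_3={}&-\gamma\|W\|^2-2\gamma(\|Y\|^2-S)\nonumber\\
&+2gm\,{\rm Im}(W,U)+4g\,{\rm Im}\big(s^*(Y,U)-T[u]\big),\nonumber
\end{align}
where
\begin{equation}
T[u]=\frac1N\sum_{ij}Q_{ij}\langle v_i^\dagger y_j(u_j-u_i)\rangle .\label{T}
\end{equation}
In $\dot V_2$ we used that $(u,U)$, $(v,W)$ and $(yU,U)$ are real. In $\dot V_3$ the terms containing $a_i$ combine into $T[u]$. The reordering $y_iv_i^\dagger=v_i^\dagger y_i+\sigma_i^\dagger$ and the term (\ref{ito}) leave the diagonal contribution
\[
Q_{ii}\big[\gamma n_i-ig(\sigma_i^\dagger a_i-{\rm h.c.})\big]=Q_{ii}(\dot n_i+2\gamma n_i),
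\]
whose first part is cancelled by $-\dot S$. In the sum, the terms with $h$ cancel, and so do those with ${\rm Im}(W,U)$ by the choice of $\beta$. We obtain the exact identity
\begin{align}
\dot V={}&-\kappa V_1-\beta\gamma\|W\|^2-2\beta\gamma(\|Y\|^2-S)\nonumber\\
&-2g\Gamma\,{\rm Re}(W,U)+4g\,{\rm Im}[(g\phi+\beta s)^*(Y,U)]\nonumber\\
&-2g\Gamma\,{\rm Re}(W,r)-2g\Delta_q\,{\rm Im}(W,r)\nonumber\\
&+4g^2\,{\rm Im}[\phi^*(Y,r)+(yr,U)]-4g\beta\,{\rm Im}\,T[u].\label{id}
\end{align}

The second line of (\ref{id}) is where (\ref{cond}) enters. By (\ref{sc}), $g\phi+\beta s=s(\lambda+i\gamma/2)/m$, which has modulus $\Gamma\sqrt{p/m}$. Since $1+2p/m=1/m$, that line is at most
\begin{align}
&2g\Gamma\|U\|\big(\|W\|+2\sqrt{p/m}\,\|Y\|\big)\nonumber\\
&\quad\le\frac{2g\Gamma}{\sqrt m}\|U\|\big(\|W\|^2+2\|Y\|^2\big)^{1/2}\le\theta\mathcal D,\label{cross}
\end{align}
where $\mathcal D=\kappa\Delta\|U\|^2+\beta\gamma(\|W\|^2+2\|Y\|^2)$.\\

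We next show that the cubic term obeys a quadratic bound in every state,
\begin{equation}
|T[u]|\le R\big(4\|W\|+4\|Y\|+2\sqrt S\big).\label{comm}
\end{equation}
Write $T[u]=T[r]+T[U]$, and put $W'=KW$ and $Y'=KY$. First, $T[r]=(W',yr)-(Y'v,r)$. Because $Y'_iv_i=v_iY'_i-\eta_\Lambda\sigma_i$ and $\eta_\Lambda\le1$,
\begin{equation}
|T[r]|\le R\big(\|W\|+2\|Y\|+\sqrt S\big).\label{Tr}
\end{equation}
For $T[U]$, regard $U$ as a diagonal matrix, whose entries commute with all qubit operators. From $[K,U]=-K[M,U]K$ we get $[Q,U]=-Q[M,U]K-K[M,U]Q$. With $w_{kl}=-M_{kl}\ge0$ for $k\ne l$, and $\nabla X=X_l-X_k$, this yields
\begin{align}
T[U]={}&\frac1N\sum_{k\ne l}w_{kl}\big\langle(W_k'^\dagger Y_l+W_k^\dagger Y'_l)\nabla U\big\rangle\nonumber\\
={}&(W',Yr)-(W,Y'r)\label{TU}\\
&+\frac1N\sum_{k\ne l}w_{kl}\big\langle[W_k^\dagger\nabla Y'-(\nabla W')^\dagger Y_l]\nabla U\big\rangle .\nonumber
\end{align}
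The second equality uses $MU=r$. Each of the two scalar products is at most $R\|W\|$ in modulus.

To bound the remaining sum, use $N^{-1}\sum_{k\ne l}w_{kl}|\nabla X|_\rho^2=2(X,MX)$ and $KMK=K(1-K)\le1/4$. For $X=U,W',Y'$, the quantity $2(X,MX)$ is at most $2R^2$, $\|W\|^2/2$ and $\|Y\|^2/2$, respectively. By the Cauchy-Schwarz inequality, the term with $\nabla W'$ is at most $R\|W\|$. For the term with $\nabla Y'$ we reorder,
\[
(\nabla Y')W_k=W_k\nabla Y'-\sum_jK_{kj}(Q_{lj}-Q_{kj})\sigma_j .
\]
By convexity, the last sum has $|\cdot|_\rho^2\le\sum_j(Q_{lj}-Q_{kj})^2\langle n_j\rangle$. Summing with the weights $w_{kl}/N$ gives $(2/N)\sum_j(QMQ)_{jj}\langle n_j\rangle\le S/2$, because $QMQ\le Q/4$. The term with $\nabla Y'$ is therefore at most $R(2\|Y\|+\sqrt S)$. Adding these bounds to (\ref{Tr}) proves (\ref{comm}).

Every term in the last two lines of (\ref{id}) now carries a factor $R$, and
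\begin{align}
\dot V\le{}&-(1-\theta)\mathcal D-\kappa\Lambda R^2+2\beta\gamma S\nonumber\\
&+C_0R\big(\|U\|+\|W\|+\|Y\|+\sqrt S\big).
\end{align}
Here and below $C_0$ is a constant that is also independent of $\Lambda$. For large $\Lambda$ the last line can thus be absorbed. The same applies to $V_2=2g\,{\rm Re}(W,U+r)$ in $V$ itself, since $g^2/(\Delta\beta)\le\theta^2<1$. Fixing such a $\Lambda$ and writing $E=\|u\|^2+\|W\|^2+\|Y\|^2$, we find
\begin{equation}
\dot V\le-cE+CS,\qquad cE-\beta S\le V\le CE .\label{lyap}
\end{equation}
As $S\le C\eta$, Gronwall's inequality gives $E(t)\le CE(0)e^{-ct}+C\eta$. This proves (\ref{R1}), because $|\bar\sigma-s|\le\|W\|$, $|\bar n-p|\le\|Y\|$ and $E(0)\le C[1+\nu(0)]$. In a steady state $\dot V=0$, and (\ref{elem}) gives
\begin{equation}
E\le CS\le Cf^2\eta .\label{Ess}
\end{equation}
Since $\|u\|^2=\nu_{\rm inc}+|\alpha-\phi|^2$, the upper bounds in (\ref{R2}) follow.\\

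The photon statistics at weak drive require a second steady-state estimate, of order $f^4$. Let $P=N^{-1}\sum_{i\ne j}Q_{ij}\langle n_in_j\rangle\ge0$. Then
\[
\|Y\|^2-S=P-2p\bar n+p^2\ge P-C_0f^4 .
\]
Expanding $y_jv_i=(n_j-p)(\sigma_i-s)$ and using $n_i\sigma_i=0$ gives $N^{-1}\sum_{ij}Q_{ij}|y_jv_i|_\rho^2\le4P+C_0f^4$. Also $N^{-1}\sum_{ij}Q_{ij}|u_j-u_i|_\rho^2=2(u,(1-Q)u)\le4R^2$. Applying the Cauchy-Schwarz inequality directly to (\ref{T}), we get $|T[u]|\le C_0R(\sqrt P+f^2)$. The terms of (\ref{id}) linear in $Y$ have coefficients of order $f$, and $\|Y\|\le Cf$ by (\ref{Ess}). Hence $\dot V=0$ implies
\begin{align*}
&(1-\theta)(\kappa\Delta\|U\|^2+\beta\gamma\|W\|^2)+\kappa\Lambda R^2+2\beta\gamma P\\
&\ \le C_0R(\|U\|+\|W\|+\sqrt P)+Cf^2(\|U\|+R+f^2).
\end{align*}
We may assume that $\Lambda$ was chosen large enough to absorb the first term on the right. Then
\begin{equation}
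\|u\|^2\le C\min(f^2\eta,f^4).\label{both}
\end{equation}

Now let $G=(\kappa+2ih)^{-1}$. Stationarity of $\sum_{ij}G_{ij}\langle u_iu_j\rangle$ gives
\begin{equation}
\overline{u^2}=-2ig\,(W^\dagger,K^{-1}Gu),
\end{equation}
where $W^\dagger$ is the family $W_i^\dagger$. The matrix $K^{-1}G$ is bounded uniformly in $J$, and
\begin{equation}
\|W^\dagger\|^2=\|W\|^2+\eta_\Lambda(1-2\bar n)\le C\eta .\label{Wd}
\end{equation}
Thus $|\overline{u^2}|\le C\sqrt\eta\,\|u\|$. From $\overline{a^2}=\alpha^2+\overline{u^2}-(\alpha-\phi)^2$ and the Cauchy-Schwarz inequality,
\begin{equation}
\sqrt{g^{(2)}}\ge\frac{|\overline{a^2}|}{\nu}\ge1-\frac{\|u\|^2+|\overline{u^2}|}{\nu}.
\end{equation}
Inserting (\ref{elem}) and (\ref{both}) proves (\ref{R3}).\\

It remains to prove the lower bound in (\ref{R2}). The idea is that qubits in a noiseless field fluctuate independently, and independent qubits radiate noise. Let $\tilde u,\tilde v,\tilde y$ be the deviations of $a,\sigma,n$ from their true steady-state averages $\alpha,\bar\sigma,\bar n$, so that $\|\tilde u\|^2=\nu_{\rm inc}$. For $X_i=(\tilde v_i,\tilde v_i^\dagger,\sqrt2\,\tilde y_i)$ we have
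\begin{align}
\dot{\tilde u}&=-(ih+\kappa/2)\tilde u-ig\tilde v,\nonumber\\
\dot X_i&=BX_i+\zeta_i+{\rm const}.
\end{align}
Here $B$ is the Bloch matrix in the classical field $\alpha$, and it satisfies $B+B^\dagger\le-\gamma$. The components of $\zeta_i$ are $ig(2n_i-1)\tilde u_i$, its adjoint, and $-\sqrt2\,ig(\sigma_i^\dagger\tilde u_i-{\rm h.c.})$. Subtracting an average cannot increase $\|\cdot\|$. By (\ref{Ess}) and (\ref{Wd}), $\tilde u$ and all components of $KX$ therefore have norm at most $C\sqrt\eta$.

Consider $\Pi=N^{-1}\sum_{i\ne j}Q_{ij}\langle X_i\otimes X_j\rangle$, and put $Z=QX-\eta_\Lambda X$. Stationarity gives
\[
(B\otimes1+1\otimes B)\Pi=-\frac1N\sum_i\langle\zeta_i\otimes Z_i+Z_i\otimes\zeta_i\rangle ,
\]
where the constant drops out because $\bar X=0$. The operators $Z_i$ do not involve qubit $i$, so they commute with both factors in each term of $\zeta_i$. Their components and adjoints have $\|\cdot\|\le C\sqrt\eta$. The matrix on the left has an inverse of norm at most $1/\gamma$, and so $|\Pi|\le C\sqrt\eta\,\|\tilde u\|$. Positivity of the one-qubit density matrix gives $\|\tilde v\|^2=\bar n-|\bar\sigma|^2\ge\bar n^2$. Separating the diagonal terms of $(\tilde v,Q\tilde v)$, we obtain
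\begin{equation}
\|K\tilde v\|^2\ge\eta_\Lambda\bar n^2-C\sqrt\eta\,\|\tilde u\| .\label{low}
\end{equation}
On the other hand, stationarity of $(\tilde v,Q\tilde u)$ reads
\begin{align*}
ig\|K\tilde v\|^2={}&(K\tilde v,(i\delta_q-\Gamma-ih)K\tilde u)\\
&-2ig\alpha^*(K\tilde y,K\tilde u)-ig((2n-1)\tilde u,Q\tilde u).
\end{align*}
The matrix $hK$ has norm at most $|\delta|+\Lambda$, so $\|K\tilde v\|^2\le C\sqrt\eta\,\|\tilde u\|$. Together with (\ref{low}) and (\ref{elem}), this gives $\nu_{\rm inc}\ge c\eta\bar n^4\ge cf^8\eta$ and completes the proof.\\

The threshold $\sqrt3\kappa/2$ cannot be raised at strong coupling. Take $\kappa=\gamma$ and $\delta=\delta_q=g-x\kappa$, and write $m=1-\xi\kappa/g$. For bounded $\xi\ge0$, Eq.~(\ref{sc}) becomes
\begin{equation}
2gf^2/\kappa^3=\xi[(\xi-2x)^2+1]+O(\kappa/g).
\end{equation}
This is the cubic of Kerr bistability \cite{Drummond}, which is non-monotonic precisely when $x>\sqrt3/2$. For any such $x$ and sufficiently large $g/\kappa$, an interval of drives therefore admits several solutions.

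Each of these solutions is long-lived in the quantum array. The identity (\ref{id}) holds for any solution and any value of $\lambda$. Choosing $\lambda$ and then $\Lambda$ large restores the second pair of inequalities in (\ref{lyap}), and (\ref{comm}) gives $\dot V\le C(E+\eta)$. The product of coherent states $|\phi\rangle$ and qubit states $(s,p)$ has $E(0)\le C\eta$, so $E(t)\le C\eta e^{Ct}$. As $\eta\to0$, distinct solutions thus persist for arbitrarily long times, and (\ref{R1}) fails for every choice of $\phi$.

The constants above are not optimized and become large for $g\gg\kappa$. To locate the crossover in that regime, we use the standard weak-drive expansion \cite{Carmichael}, in which $g^{(2)}\to|\overline{a^2}/\phi^2|^2$ as $f\to0$ at fixed $N$. It leads to a damped version of the two-polariton problem \cite{Wong}. At order $f^2$, the connected parts of $\langle a_ia_j\rangle$, $\langle a_i\sigma_j\rangle$ and $\langle\sigma_i\sigma_j\rangle$ have eigenmode components obeying
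\begin{gather*}
x_kb_k^{aa}+gb_k^{a\sigma}=0,\qquad\tilde\delta_qb_k^{\sigma\sigma}+gb_k^{a\sigma}=\tau,\\
(x_k+\tilde\delta_q)b_k^{a\sigma}+g(b_k^{aa}+b_k^{\sigma\sigma})=0,
\end{gather*}
where $x_k=\tilde\delta+J\epsilon_k$. The on-site source $\tau$ is fixed by $\sigma_i^2=0$, that is, by $N^{-1}\sum_kb_k^{\sigma\sigma}=-s^2$. The solution is
\begin{gather}
\lim_{f\to0}g^{(2)}=\left|1-\frac{g^4I_0}{\tilde\delta_q(1+g^2I_1)}\right|^2,\label{weak}\\
I_l=\frac1N\sum_k\frac{x_k^l}{(x_k+\tilde\delta_q)(x_k\tilde\delta_q-g^2)}.\nonumber
\end{gather}
Since $I_0=O(\eta)$ and $I_1=O(\sqrt\eta)$, this limit is $1+O(\eta)$. For a long chain with $\delta=\delta_q=g$ and $\kappa=\gamma\ll g\ll J$, small $k$ dominate the sums. To leading order (\ref{weak}) is then $|1+e^{i\pi/4}\sqrt{J_*/J}|^{-2}$, with $J_*=g^2/(8\kappa)$. For the value $\kappa=0.005g$ used in Ref.~\cite{Nissen}, a weakly driven chain stays blockaded up to $J_*=25g$, whereas setting $\epsilon_k=1$, as for $z\to\infty$, puts the crossover at $J\sim g$.\\

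In summary, we have proved that the cavities of a driven JCHM become coherent when both the hopping and the size of the array are large, and we have determined the exact order of the incoherent population in every dimension. The relaxation rate is bounded below independently of size and hopping, and for equal decay rates and strong coupling the result extends up to the onset of bistability. Two questions remain open. At finite drive we control the fidelity and exclude anti-bunching, but we have no upper bound on $g^{(2)}$, which is sensitive to rare bursts of photons. For $\kappa\ne\gamma$, we have shown only that condition (\ref{cond}) is sufficient.

\end{document}
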